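\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[round,authoryear]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}

\title{\textsc{Strategy-Proof Probabilistic Rules on Menus of Lotteries: When Randomization Creates New Rules}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study unanimous and strategy-proof probabilistic rules that choose from an arbitrary finite menu of lotteries over $m\ge3$ alternatives. The model covers social choice correspondences under any commonly known tie-breaking procedure, as well as the division of $k$ seats among $m$ parties. We characterize these rules and determine, for every menu and every number of agents, whether they are all mixtures of deterministic ones. The answer for $m+1$ agents is the answer for every larger society. It is positive if no deterministic rule responds to more than $m-2$ agents, negative if some deterministic rule responds to $m$ agents, and given by an explicit linear test in between. For $k$ seats and more than $m$ agents, it is positive exactly when $k<m$, with the single exception $(m,k)=(3,2)$ discovered by \citet{kks}. The additional rules can matter a great deal. With three parties, one of them gives every party its proportional number of seats up to rounding. With four or more parties, every anonymous rule gives each party a mean-preserving spread of what it would obtain from $k$ randomly drawn ballots. We also identify the extreme points that \citet{kks} left open.
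\end{abstract}

\section{Introduction}

Many collective decisions stop short of naming one alternative. A committee draws up a shortlist and leaves the last step to chance, an election divides a fixed number of seats among parties, or a council splits a budget in whole units. In each case the outcome is a vector of shares, one for each alternative, and only finitely many such vectors are available. We call this finite set the \emph{menu}. Agents attach utilities to the alternatives and rank the menu by share-weighted utility. When the shares are tie-breaking probabilities, this is expected utility.

We consider rules that may themselves randomize over the menu, and we impose two standard requirements. Unanimity says that an alternative that everyone ranks first receives the whole share. Strategy-proofness says that the lottery obtained by telling the truth stochastically dominates every lottery obtainable by lying.

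A basic question about such rules is whether randomization creates anything new. A domain has the \emph{deterministic extreme point property} (DEP) if each unanimous and strategy-proof rule is a mixture of deterministic rules with these two properties. A designer whose objective is linear in probabilities can then ignore randomization. \citet{kks} studied this question for correspondences with equal-chance tie-breaking and found an irregular answer: the property holds unless there are exactly three alternatives and at least four agents. They asked for the extreme points in the exceptional case. Their result also invites the questions of where the exception comes from, what happens under other procedures, and whether the new rules are useful.

We answer these questions for all finite menus. Our first result characterizes the unanimous and strategy-proof rules (Theorem \ref{t:char}). Such a rule depends only on the agents' top alternatives. An agent who switches from $a$ to $b$ leaves the joint distribution of all other shares unchanged and, conditionally on them, shifts share from $a$ to $b$. The deterministic rules give each agent a fixed weight, which goes to her top alternative.

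Our main result determines when DEP holds (Theorem \ref{t:main} and Proposition \ref{p:rank}). Let $\kappa$ be the largest number of agents with positive weight in a deterministic rule. Say that the menu has a \emph{staircase} if some deterministic rule has exactly $m-1$ positive weights, all different. Table \ref{tab} gives the classification. For $k$ seats it reduces to inequalities in $k$, $m$ and $n$ (Theorem \ref{t:seats}). Equal-chance tie-breaking behaves like two seats, and the case found by \citet{kks} is the only failure of DEP with fewer seats than parties.

\begin{table}[ht]
\centering\small
\caption{The deterministic extreme point property with $n$ agents and $m\ge3$ alternatives}\label{tab}
\begin{tabular}{|l|l|l|}\hline
Agents & Arbitrary menu & $k$ seats\\\hline
$n<m$ & holds & holds\\
$n=m$ & holds iff there is no staircase & holds iff $k<m(m-1)/2$\\
$n>m$ & holds if $\kappa\le m-2$; & holds iff $k<m$ and $(m,k)\ne(3,2)$\\
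 & fails if $\kappa\ge m$ or there is a staircase; & \\
 & otherwise decided by a rank condition & \\\hline
\end{tabular}
\end{table}

We then ask what the new rules achieve in the allocation of seats. Under any mixture of deterministic rules, a party with half of the votes in a large electorate has, on average, a squared error of order at least $k$. With three parties, however, there is a strategy-proof rule whose error is always less than one seat (Theorem \ref{t:quota}). With four or more parties this gain disappears, although rules that are not mixtures still exist. Drawing $k$ ballots without replacement is then optimal for every convex loss in a party's number of seats (Theorem \ref{t:sort}).

Finally, we obtain the dictatorship and bi-dictatorship theorems of \citet{kks} as special cases, and we show that the extreme points they asked for are the dictatorships and the extreme symmetric submodular functions (Proposition \ref{p:ext}).

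\subsection{Related Literature}

\citet{gibbard} showed that unanimity and strategy-proofness force random dictatorship on the unrestricted domain. \citet{hylland} obtained the same conclusion for cardinal reports; see also \citet{dps}. In our model, Hylland's theorem concerns the \emph{expected} shares, whereas DEP concerns their whole distribution. For set-valued outcomes, \citet{feldman} and \citet{bds} characterized the deterministic rules as dictatorial or bi-dictatorial, and \citet{ra} treated a common prior. The closest work is \citet{kks}, which introduced the probabilistic version of this model.

DEP holds on the single-peaked domain \citep{prss,pu}. It can fail for single-peaked preferences on graphs \citep{prs} and on hybrid domains \citep{crssz}. \citet{csz} showed that, under a richness condition, random dictatorship for two agents extends to any number of agents. Theorem \ref{t:main}(c) is a result of the same kind for DEP, in which the number of agents that must be examined grows with $m$. Our proof of tops-onlyness compares mixed differences across adjacent preferences, a method that goes back to \citet{gibbard} and is used by \citet{farace}.

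Randomized rounding of seats was proposed by \citet{grimmett}, using the systematic sampling of \citet{madow}, and elections by randomly drawn ballots were advocated by \citet{amar}. \citet{correa} introduced threshold monotonicity, which protects against certain misreports by voters who simply approve or disapprove of each party. \citet{ams} showed that it is compatible with rounding for any number of parties. For arbitrary utilities over parties, we find that the corresponding compatibility ends at three parties. Theorem \ref{t:sort} is in the spirit of the convex comparison of sampling schemes in \citet{hoeffding}.

Two ideas from other fields guided the proofs. The equalities in Theorem \ref{t:char} have the form of the no-signalling conditions of \citet{pr}, with mixtures in the role of hidden-variable models. They are also local consistency conditions like those of \citet{sa}. No result from these papers is needed.

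\subsection{Organization of the paper}

Section \ref{s:prel} sets up the model and Section \ref{s:char} characterizes the rules. Section \ref{s:dep} proves the classification in Table \ref{tab}. Section \ref{s:prop} treats proportionality, and Section \ref{s:disc} returns to conditional expected utility. Two proofs are given in the Appendix.

\section{Preliminaries}\label{s:prel}

Let $N=\{1,\dots,n\}$ be the set of agents and let $A$ be a set of $m\ge3$ alternatives. For a finite set $I$, let $\Delta(I)$ be the set of probability vectors on $I$, with vertices $e_i$. Given $g:I\to J$ and $w\in\Delta(I)$, define $g_*w\in\Delta(J)$ by $(g_*w)_j=\sum_{g(i)=j}w_i$. We say that $g_*w$ arises from $w$ by \emph{merging} coordinates. For a measure $\nu$ on $\Delta(I)$, we write $g_*\nu$ for its image under $w\mapsto g_*w$.

A \textbf{menu} is a finite set $L\subset\Delta(A)$ that contains every $e_a$. Its elements are \emph{outcomes}, and $x_a$ is the \emph{share} of $a$ in the outcome $x$. From now on the word \emph{lottery} refers to an element of $\Delta(L)$. A utility function is a vector $u\in\R^A$ with distinct entries. It ranks $x$ weakly above $y$ if $u\cdot x\ge u\cdot y$. Let $\D_L$ be the set of weak orders on $L$ that arise in this way. The unique best outcome for $u$ is $e_a$, where $a=\tau(u)$ maximizes $u$. We call $a$ the \emph{top}.

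\begin{example}\label{ex:menus}
(i) The menu $\{e_a: a\in A\}$ gives the unrestricted domain of strict preferences.

(ii) Suppose that each non-empty $X\subseteq A$ is resolved by a commonly known distribution on $X$. These distributions form a menu, once sets with the same distribution are identified. In particular, a strictly positive assessment $\lambda\in\Delta(A)$ gives the menu $L_\lambda=\{\lambda(\cdot\mid X):\emptyset\ne X\subseteq A\}$. For uniform $\lambda$, the domain $\D_{L_\lambda}$ is the equal-probability (CEUCEP) domain of \citet{bds}. The union of these domains over all $\lambda$, viewed as preferences over sets, is their CEUC domain.

(iii) The menu $L_k=\{x\in\Delta(A): kx\in\mathbb Z^A\}$ describes the division of $k\ge1$ seats among $m$ parties. \hfill$\square$
\end{example}

A \textbf{rule} is a map $\varphi:\D_L^n\to\Delta(L)$. We write its arguments as utility functions. It is \textbf{deterministic} if all its values are degenerate, and \textbf{unanimous} if it selects $e_a$ surely whenever every top is $a$. It is \textbf{tops-only} if it depends only on the profile of tops $t\in A^N$, in which case we write $\varphi(t)$.

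\begin{definition}
A rule $\varphi$ is \textbf{strategy-proof} if, for all $i$, $u_i$, $u_i'$ and $u_{-i}$, every upper contour set of $u_i$ in $L$ has at least as much probability under $\varphi(u_i,u_{-i})$ as under $\varphi(u_i',u_{-i})$.
\end{definition}

\begin{definition}
A rule is \textbf{decomposable} if it is a convex combination of deterministic, unanimous and strategy-proof rules. The menu $L$ has \textbf{DEP for $n$ agents} if every unanimous and strategy-proof rule on $\D_L^n$ is decomposable.
\end{definition}

\begin{definition}
A vector $w\in\Delta(I)$ is \textbf{feasible} if $t_*w\in L$ for every $t:I\to A$. For a feasible $w\in\Delta(N)$, the \textbf{weighted dictatorship} $f^w$ selects $t_*w=\sum_iw_ie_{t(i)}$ at the profile of tops $t$. We write $\kappa(L)$ for the largest number of positive entries of a feasible vector. A \textbf{staircase} is a feasible vector with exactly $m-1$ positive entries, all different.
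\end{definition}

Feasibility depends only on the list of positive entries, and it is preserved by merging. Each entry of a feasible vector is a share in some outcome. Hence $\kappa(L)$ is finite, and each $\Delta(I)$ contains finitely many feasible vectors.

\section{Characterization of Unanimous and Strategy-proof Rules on $\D_L$}\label{s:char}

A line in $\Delta(A)$ parallel to $e_b-e_a$ is obtained by fixing the shares of all alternatives other than $a$ and $b$. For lotteries $p$ and $q$, write $p\to_{ab}q$ if, for every such line $\ell$ and every $s\in\R$,
\begin{equation}\label{e:move}
q(\ell)=p(\ell)\qquad\text{and}\qquad q(\{x\in\ell:x_b\ge s\})\ge p(\{x\in\ell:x_b\ge s\}).
\end{equation}

\begin{theorem}\label{t:char}
A unanimous rule $\varphi$ on $\D_L^n$ is strategy-proof if and only if it is tops-only and $\varphi(t)\to_{ab}\varphi(t')$ whenever $t'$ arises from $t$ by changing one agent's top from $a$ to $b$.
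\end{theorem}

\begin{proof}
For the if part, suppose that an agent with top $a$ reports the top $b$. Each of her upper contour sets meets each line parallel to $e_b-e_a$ in a set of the form $\{x_b<s\}$. By \eqref{e:move}, its probability does not rise. The only-if part is proved in Appendix \ref{a:char}.
\end{proof}

\begin{remark}\label{r:clone}
The relation $\to_{ab}$ is transitive. So if the agents are partitioned into blocks and each block votes as one agent, the resulting rule is again unanimous and strategy-proof.
\end{remark}

For $t\in A^N$, let $P(t)$ be the partition of $N$ into the non-empty sets $t^{-1}(a)$. The next lemma describes a rule through the shares that it gives to coalitions.

\begin{lemma}\label{l:shares}
Let $\varphi$ be unanimous and strategy-proof.
\begin{enumerate}
\item[(i)] At $t$, every alternative outside $t(N)$ has share zero surely. Hence $\varphi(t)$ can be regarded as a distribution $\mu_t$ on $\Delta(P(t))$.
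\item[(ii)] If $P=P(t)$ has at most $m-1$ blocks, then $\mu_t$ depends only on $P$. This distribution, denoted by $\mu_P$, is carried by feasible vectors.
\item[(iii)] If $Q$ is a coarsening of $P(t)$ with at most $m-1$ blocks, then $\mu_Q$ arises from $\mu_t$ by merging the corresponding coordinates.
\end{enumerate}
\end{lemma}

\begin{proof}
A switch between two alternatives other than $c$ leaves the distribution of $x_c$ unchanged. If nobody's top is $c$, such switches lead to a unanimous profile, where $x_c=0$. This proves (i).

Now move all supporters of $a$ to $b$, one at a time. The joint distribution of the remaining shares does not change, and at the end $x_a=0$. So the new lottery arises from the old one by adding the share of $a$ to that of $b$. This operation relabels a block if $b$ had no supporters, and merges two blocks otherwise. With at most $m-1$ blocks some alternative is unused, and any relabelling can be reached by moving one block at a time to an unused alternative. This proves the first claim of (ii), and also (iii).

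Finally, given $g:P\to A$, consider the profile at which each block $B$ has top $g(B)$. By (iii) its lottery is $g_*\mu_P$, which must be carried by $L$. So $\mu_P$ is carried by feasible vectors.
\end{proof}

\begin{corollary}\label{c:det}
The deterministic, unanimous and strategy-proof rules are the weighted dictatorships. Thus $\varphi$ is decomposable if and only if there is a distribution $\nu$ on the feasible vectors in $\Delta(N)$ with $\varphi(t)=t_*\nu$ for all $t$.
\end{corollary}

\begin{proof}
Weighted dictatorships satisfy the conditions of Theorem \ref{t:char}. Conversely, take a deterministic rule and let $w(S)$ be the share of $S$ under $\mu_{\{S,N\setminus S\}}$, with $w(\emptyset)=0$ and $w(N)=1$. By Lemma \ref{l:shares}(iii), an alternative supported by exactly $S$ always receives $w(S)$. For disjoint $S$ and $T$, a profile with blocks $S$, $T$ and the remaining agents shows that $w(S\cup T)=w(S)+w(T)$. So the rule selects $t_*w$ at every $t$, and $w$ is feasible.
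\end{proof}

\section{Characterization of Menus with the Extreme Point Property}\label{s:dep}

\begin{theorem}\label{t:main}
Let $L$ be any menu on $m\ge3$ alternatives.
\begin{enumerate}
\item[(a)] $L$ has DEP for every $n<m$.
\item[(b)] $L$ has DEP for $m$ agents if and only if it has no staircase.
\item[(c)] For each $n>m$, $L$ has DEP for $n$ agents if and only if it has DEP for $m+1$ agents. This is so if $\kappa(L)\le m-2$. It is not so if $\kappa(L)\ge m$ or if $L$ has a staircase.
\end{enumerate}
\end{theorem}

The remaining case of (c) is settled by Proposition \ref{p:rank}. We will use the fact that DEP for $n$ agents implies DEP for $n-1$ agents. Indeed, add an ignored agent to a given rule, decompose the result, and then let the new agent copy agent $1$.

\subsection{The case $n\le m$}

We begin with a lemma on signed measures that become invisible when two coordinates are merged. In discrete tomography such measures are known as switching components.

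\begin{lemma}\label{l:switch}
Let $|I|\ge m$, and let $\sigma$ be a non-zero, finitely supported signed measure on $\Delta(I)$ whose image vanishes whenever two coordinates are merged. Then some point in the support of $\sigma$ can be merged to a vector of $m-1$ distinct positive entries.
\end{lemma}

\begin{proof}
The hypothesis says that $\sigma$ sums to zero on every line parallel to some $e_i-e_j$. Let $y$ be a point of largest Euclidean norm in its support. Suppose that $y_i=y_j$ with $i\neq j$. Then $y$ is the unique point of least norm on its line in the direction $e_i-e_j$. That line contains a second point of the support, a contradiction. So the entries of $y$ are distinct, and at least $m-1$ of them are positive. Keep the $m-2$ smallest positive entries and merge all other coordinates into one.
\end{proof}

\begin{lemma}\label{l:nostair}
Suppose that $L$ has no staircase.
\begin{enumerate}
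\item[(i)] Lemma \ref{l:shares}(ii) also holds for partitions with $m$ blocks.
\item[(ii)] The weighted dictatorships for $m+1$ agents are linearly independent.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that $P(t)=P(t')$ has $m$ blocks and $\mu_t\ne\mu_{t'}$. By Lemma \ref{l:shares}(iii), Lemma \ref{l:switch} applies to $\mu_t-\mu_{t'}$. It yields a vector of $m-1$ distinct positive entries in the support of $\mu_Q$, for some coarsening $Q$ with $m-1$ blocks. This vector is feasible, so it is a staircase, a contradiction. Hence $\mu_P$ is well defined, and it is carried by feasible vectors for the same reason as before.

(ii) A linear dependence is a non-zero signed measure $\sigma$ on feasible vectors with $t_*\sigma=0$ for all $t$. With $m+1$ agents and $m$ alternatives, we can choose $t$ to merge any given pair of agents and no others. Lemma \ref{l:switch} then yields a staircase.
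\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}(a) and (b)]
Let $P$ be the partition of $N$ into singletons. If $n<m$, or if $n=m$ and there is no staircase, then $\mu_P$ is well defined and carried by feasible vectors, and $\varphi(t)=t_*\mu_P$ for all $t$. So $\varphi$ is decomposable.

Now let $n=m$ and let $w\in\Delta(N)$ be a staircase. Its $m$ entries are distinct. Let $\nu^+$ and $\nu^-$ be the uniform distributions on its even and odd rearrangements. If $t(i)=t(j)$ for some $i\ne j$, exchanging the weights of $i$ and $j$ shows that $t_*\nu^+=t_*\nu^-$. Fix a bijection $t^0:N\to A$, and put
\[
\varphi(t^0)=t^0_*\nu^-,\qquad\varphi(t)=t_*\nu^+\quad\text{for }t\ne t^0.
\]
Two profiles that differ in one agent's top cannot both be bijections. On each such pair, $\varphi$ therefore agrees with one of the two mixtures. By Theorem \ref{t:char}, it is unanimous and strategy-proof. If $\varphi(t)=t_*\nu$ for all $t$, then $t^0$ forces $\nu=\nu^-$, while any other bijection forces $\nu=\nu^+$. So $\varphi$ is not decomposable.
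\end{proof}

\subsection{The general case $n>m$}

We first reduce decomposability to a single identity. Suppose that $L$ has no staircase and that $\kappa(L)\le m-1$. Let $\varphi$ be unanimous and strategy-proof. Take disjoint non-empty coalitions $S_1,\dots,S_r$ and positive numbers $x_1,\dots,x_r$ that sum to one. For $r\le m-1$, let $P$ consist of these coalitions and the set of remaining agents, if there are any, and put
\[
F(S_1,\dots,S_r;x_1,\dots,x_r)=\mu_P(\text{$S_j$ has share $x_j$ for every $j$}).
\]
For $r\ge m$, put $F=0$. The function $F$ is symmetric in the pairs $(S_j,x_j)$. Writing $\mathbf S=(S_2,\dots,S_r)$ and $\mathbf x=(x_2,\dots,x_r)$, consider the identity
\begin{equation}\label{e:split}
F(S\cup S',\mathbf S;s,\mathbf x)=F(S,\mathbf S;s,\mathbf x)+F(S',\mathbf S;s,\mathbf x)+\sum_{0<y<s}F(S,S',\mathbf S;y,s-y,\mathbf x)
\end{equation}
for disjoint non-empty $S$ and $S'$. The sum has finitely many non-zero terms. We call $r$ the \emph{order} of the identity.

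\begin{lemma}\label{l:glue}
Under these assumptions, \eqref{e:split} holds at every order $r\ne m-1$. It also holds at order $m-1$ if and only if $\varphi$ is decomposable.
\end{lemma}

\begin{proof}
For $r\ge m$ all terms vanish. For $r\le m-2$, the partition formed by $S$, $S'$, $\mathbf S$ and the remaining agents has at most $m$ blocks. Under its distribution, the three terms on the right are the probabilities that the event on the left occurs with $S'$ receiving nothing, with $S$ receiving nothing, and with both receiving something.

For a finitely supported signed measure $\nu$ on $\Delta(N)$, put
\[
G_\nu(S_1,\dots,S_r;x_1,\dots,x_r)=\nu\Big(\Big\{w:\sum_{i\in S_j}w_i=x_j\text{ for every }j\Big\}\Big).
\]
By the same three cases, $G_\nu$ satisfies \eqref{e:split} at every order. Suppose that $\varphi(t)=t_*\nu$ for all $t$, with $\nu$ carried by feasible vectors. Then $F=G_\nu$, because both vanish for $r\ge m>\kappa(L)$. So \eqref{e:split} holds at order $m-1$. Note that this argument allows $\nu$ to be signed.

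Conversely, suppose that \eqref{e:split} holds at every order. For $w\in\Delta(N)$ with support $\{i_1,\dots,i_r\}$, define
\[
\nu(w)=F(\{i_1\},\dots,\{i_r\};w_{i_1},\dots,w_{i_r}).
\]
This is a non-negative measure, and by Lemma \ref{l:nostair}(i) it is carried by feasible vectors. The functions $F$ and $G_\nu$ agree when all coalitions are singletons. Each term on the right of \eqref{e:split} has a smaller value of $\sum_j(|S_j|-1)$ than the term on the left. By induction on this quantity, $F=G_\nu$. In particular, $\nu$ has total mass $F(N;1)=1$.

Now fix $t$. The lotteries $\varphi(t)$ and $t_*\nu$ both give share zero to unsupported alternatives, and both give probability zero to outcomes with $m$ positive shares. The probabilities of any other outcome are corresponding values of $F$ and $G_\nu$. Hence $\varphi(t)=t_*\nu$.
\end{proof}

The next lemma shows that, when $\kappa(L)\ge m$, a strategy-proof rule can give negative weight to a weighted dictatorship.

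\begin{lemma}\label{l:neg}
If $\kappa(L)\ge m$, then $L$ does not have DEP for $m+1$ agents.
\end{lemma}

\begin{proof}
By Theorem \ref{t:main}(b), we may assume that there is no staircase. Let $n=m+1$, and let $W$ be the set of feasible vectors in $\Delta(N)$. By merging, we obtain some $w^*\in W$ with exactly $m$ positive entries. Since $W$ contains the unit vectors, $|W|>2$. Define
\[
\varphi=\frac1{|W|-2}\Big(\sum_{w\in W\setminus\{w^*\}}f^w-f^{w^*}\Big).
\]
By Lemma \ref{l:nostair}(ii), $\varphi$ is not a convex combination of weighted dictatorships. We show that it is a unanimous and strategy-proof rule. We use repeatedly that transferring one agent's entire weight to another agent preserves feasibility.

At any profile two agents have the same top, and at least one of them has positive weight in $w^*$. Transferring that weight to the other gives a vector $w\ne w^*$ with the same outcome. So $\varphi(t)$ is non-negative. Its total mass is one, and unanimity is clear.

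Let agent $i$ switch from $a$ to $b$, changing $t$ to $t'$. The equalities in \eqref{e:move} hold by linearity. Fix $\ell$ and $s$, and call $w$ \emph{pivotal} if
\[
t_*w\in\ell\qquad\text{and}\qquad(t_*w)_b<s\le(t'_*w)_b.
\]
For the inequality in \eqref{e:move}, it suffices to show that if $w^*$ is pivotal, then so is another vector in $W$. Suppose that $w^*$ is pivotal, so that $w_i^*>0$.

If some other agent with top $a$ or $b$ has positive weight, transfer that weight to $i$. The line is unchanged, $(t_*w)_b$ does not rise, and $(t'_*w)_b$ does not fall. So the new vector is pivotal.

Otherwise, the other $m-1$ agents of positive weight have their tops among the $m-2$ remaining alternatives. Two of them have the same top. Transferring the weight of one to the other changes neither outcome, and again gives a new pivotal vector. Theorem \ref{t:char} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}(c)]
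The negative statements follow from part (b) and Lemma \ref{l:neg}. If $\kappa(L)\le m-2$, there is no staircase, and every term of \eqref{e:split} at order $m-1$ vanishes. Lemma \ref{l:glue} then gives DEP for every $n$.

It remains to show that DEP for $m+1$ agents implies DEP for every $n$. By the negative statements, there is no staircase and $\kappa(L)\le m-1$. Take a unanimous and strategy-proof rule for $n$ agents, and an instance of \eqref{e:split} at order $m-1$. The coalitions $S$, $S'$, $\mathbf S$ and the remaining agents form at most $m+1$ blocks. Let each block vote as one agent. By Remark \ref{r:clone} and the hypothesis, the resulting rule is decomposable, so it satisfies \eqref{e:split}. Its function $F$ is the restriction of the original one to unions of blocks. Hence the chosen instance holds, and Lemma \ref{l:glue} applies.
\end{proof}

In the case that Theorem \ref{t:main}(c) leaves open, only the rank of a linear system has to be computed. Let $n=m+1$ and let $W$ be as above. Let $V$ be the vector space of families $\psi=(\psi(t))_{t\in A^N}$ of signed measures such that each $\psi(t)$ is carried by $\{t_*w:w\in W\}$, and the \emph{equalities} in \eqref{e:move} hold for every change of one agent's top.

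\begin{proposition}\label{p:rank}
Suppose that $\kappa(L)\le m-1$ and $L$ has no staircase. Then $L$ has DEP for $m+1$ agents if and only if $\dim V=|W|$.
\end{proposition}

\begin{proof}
By Theorem \ref{t:char} and Lemma \ref{l:nostair}, every unanimous and strategy-proof rule lies in $V$, and the $|W|$ weighted dictatorships are independent. If $\dim V=|W|$, every such rule is a signed combination of them. As noted in the proof of Lemma \ref{l:glue}, it then satisfies \eqref{e:split} at every order, and so it is decomposable.

If $\dim V>|W|$, choose $\psi\in V$ outside their span. The total mass of $\psi(t)$ does not depend on $t$. After subtracting a multiple of a weighted dictatorship, we may assume that it is zero. Let $\varphi^0$ be the uniform mixture of all weighted dictatorships. For small $\varepsilon>0$, the family $\varphi^0+\varepsilon\psi$ is a unanimous rule, and it is not decomposable.

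Consider an inequality in \eqref{e:move} for a switch by agent $i$. It holds with equality throughout $V$ unless $\ell$ contains some $t_*w$ with $w\in W$, and $0<s\le(t_*w)_a+(t_*w)_b$. In that case, transferring to $i$ the weights of all agents with top $a$ or $b$ produces a pivotal vector. So the inequality is strict for $\varphi^0$. Thus $\varphi^0+\varepsilon\psi$ is strategy-proof for small $\varepsilon$.
\end{proof}

\subsection{The case of $k$ seats}

\begin{theorem}\label{t:seats}
The menu $L_k$ has DEP for $n$ agents if and only if one of the following holds:
\begin{enumerate}
\item[(i)] $n<m$;
\item[(ii)] $n=m$ and $k<m(m-1)/2$;
\item[(iii)] $n>m$, $k<m$ and $(m,k)\ne(3,2)$.
\end{enumerate}
\end{theorem}

\begin{proof}
A vector is feasible exactly when its entries are multiples of $1/k$. So $\kappa(L_k)=k$, and a staircase exists if and only if $k\ge1+2+\dots+(m-1)$. By Theorem \ref{t:main}, only the case $n>m$ and $k=m-1$ remains. For $m=3$, Theorem \ref{t:quota} below gives a rule for four agents that is not decomposable.

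Let $m\ge4$, so that $k\ge3$. Measure shares in seats. At order $m-1=k$, identity \eqref{e:split} says that $F(S_1,\dots,S_k;1,\dots,1)$ is additive in each coalition. Put $\mathbf T=(S_3,\dots,S_k)$ and $\mathbf 1=(1,\dots,1)$. The identity at order $m-2$ gives
\[
F(S_1,S_2,\mathbf T;1,1,\mathbf 1)=F(S_1\cup S_2,\mathbf T;2,\mathbf 1)-F(S_1,\mathbf T;2,\mathbf 1)-F(S_2,\mathbf T;2,\mathbf 1).
\]
Each term on the right involves $m-2$ coalitions, and a single seat cannot be split. By the identity at order $m-2$ again, each of these terms is additive in $S_3$. So the left side is additive in $S_3$, and by symmetry in every coalition. Lemma \ref{l:glue} completes the proof.
\end{proof}

\begin{remark}
The number $m+1$ in Theorem \ref{t:main}(c) cannot be lowered. Take $k=2$ if $m=3$, and $k=m$ if $m\ge4$. Then DEP holds exactly for $n\le m$. In particular, no fixed number of agents suffices to test DEP on all domains.
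\end{remark}

\section{Characterization of the Most Proportional Rules}\label{s:prop}

Throughout this section the menu is $L_k$. At a profile $t$, party $a$ has the \emph{quota} $q_a=k|t^{-1}(a)|/n$ and receives $Z_a=kx_a$ seats. A rule is \emph{anonymous} if it is invariant under permutations of the agents.

\subsection{The case when $m=3$}

Order the parties as $a,b,c$ and draw $\xi$ uniformly from $[0,1)$. The \emph{quota rule} is the rounding method of \citet{grimmett}:
\[
Z_a=\lfloor\xi+q_a\rfloor,\qquad Z_b=\lfloor\xi+q_a+q_b\rfloor-Z_a,\qquad Z_c=k-Z_a-Z_b.
\]
Each party receives its quota rounded up or down, and receives its exact quota in expectation.

\begin{theorem}\label{t:quota}
Let $m=3$. For all $n$ and $k$, the quota rule is anonymous, unanimous and strategy-proof. For $n=4$ and $k=2$, it is not decomposable.
\end{theorem}

\begin{proof}
Anonymity and unanimity are clear. The fractional parts of the three quotas sum to $0$, $1$ or $2$. In the first case nothing is rounded. In the second exactly one party is rounded up, and in the third exactly one party is rounded down. The expected numbers of seats therefore determine the whole lottery, which consequently does not depend on the order of the parties.

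For a switch from $a$ to $b$, we may thus use the order $a,b,c$ and the same $\xi$ before and after. Then $Z_c$ is unchanged and $Z_a$ does not rise. This gives \eqref{e:move}, and Theorem \ref{t:char} applies.

For $n=4$ and $k=2$, a party with two supporters surely receives one seat. Every weighted dictatorship in a decomposition would have $w_i+w_j=1/2$ for all $i\ne j$. This forces $w_i=1/4$, which is not feasible.
\end{proof}

\subsection{The case when $m\ge4$}

Let $k\le n$. \emph{Sortition} draws $k$ agents uniformly without replacement and gives one seat to the top of each. It is anonymous and decomposable. A party with $s$ supporters receives a hypergeometric number $H_s$ of seats.

For any unanimous and strategy-proof rule, let $Y_S$ be the number of seats of a party supported by exactly $S$. By Lemma \ref{l:shares}, its distribution depends neither on the party nor on the other votes.

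\begin{theorem}\label{t:sort}
Let $m\ge4$ and $k\le n$, and let $\varphi$ be unanimous and strategy-proof. For every $s\in\{0,\dots,n\}$ and every convex $h:\R\to\R$,
\[
\binom ns^{-1}\sum_{|S|=s}\E\,h(Y_S)\ \ge\ \E\,h(H_s).
\]
In particular, under an anonymous rule, each party's number of seats is a mean-preserving spread of its number under sortition. For $m=3$, the same holds for every decomposable rule.
\end{theorem}

\begin{proof}
Averaging over permutations of the agents preserves the hypotheses and the left side. So we may assume that $\varphi$ is anonymous. Write $Y_s$ for $Y_S$ when $|S|=s$.

Fix $S$ with $|S|=s<n$. For $T\subseteq N\setminus S$, the pair $(Y_S,Y_T)$ has a well-defined joint distribution, because it involves at most $3\le m-1$ blocks. For each integer $z$, put
\[
g_z(T)=\E\big[Y_T\,\mathbf 1\{Y_S=z\}\big].
\]
For disjoint $T,T'\subseteq N\setminus S$, take a profile with blocks $S$, $T$, $T'$ and the remaining agents. This is possible because $m\ge4$. Lemma \ref{l:shares}(iii) gives $g_z(T\cup T')=g_z(T)+g_z(T')$. For a decomposable rule, the same additivity holds for every $m$, since it holds for each weight vector.

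Now $g_z(N\setminus S)=(k-z)\Pr(Y_S=z)$, and anonymity makes $g_z(\{i\})$ the same for all $i\notin S$. Therefore
\[
\E\big[Y_{S\cup\{i\}}\mid Y_S\big]=\alpha_s(Y_S),\qquad\text{where }\alpha_s(z)=z+\frac{k-z}{n-s}.
\]

We prove the inequality for all convex $h$ by induction on $s$. For $s=0$ both variables are zero. For the step from $s$ to $s+1$, we may replace $h$ by its piecewise linear interpolation at the integers. Since $\alpha_s$ is affine, $h\circ\alpha_s$ is convex. Jensen's inequality and the induction hypothesis give
\[
\E\,h(Y_{s+1})\ \ge\ \E\,h(\alpha_s(Y_s))\ \ge\ \E\,h(\alpha_s(H_s)).
\]
Under sortition, one more supporter brings either no seat or one seat, the latter with conditional probability $(k-H_s)/(n-s)$. As $h$ is affine between consecutive integers, the last expression equals $\E\,h(H_{s+1})$.
\end{proof}

Thus, for $m\ge4$, sortition minimizes the expectation of every index $\sum_ah_a(Z_a)$ with convex $h_a$, such as $\sum_a|Z_a-q_a|$ and $\sum_a(Z_a-q_a)^2$. It does so at every profile among anonymous rules. Among all unanimous and strategy-proof rules, it does so on average over the profiles with given vote totals.

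For a party with vote share $p$, the mean squared error of sortition is $kp(1-p)(n-k)/(n-1)$. With three parties, no decomposable rule does better on average, whereas the quota rule has mean squared error at most $1/4$. The gain from going beyond mixtures is therefore unbounded as $k$ grows and $n\ge2k$.

\section{Discussions}\label{s:disc}

\subsection{Connection with \citet{kks}}

A \emph{random dictatorship} is a mixture of the rules $f^{e_i}$. A \emph{random bi-dictatorship} is a mixture of the rules that select the set of tops of two fixed agents, who may coincide. For the menu in Example \ref{ex:menus}(i) we have $\kappa=1$, so Theorem \ref{t:main} contains the random dictatorship theorem of \citet{gibbard}. For conditional expected utility it gives the following. Parts (ii) and (iii) are due to \citet{kks}. Part (i) extends to probabilistic rules, and to every non-uniform prior, the result of \citet{ra} for generic priors.

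\begin{corollary}
Consider unanimous and strategy-proof rules.
\begin{enumerate}
\item[(i)] On $\D_{L_\lambda}$ with $\lambda$ not uniform, they are all random dictatorships.
\item[(ii)] On $\D_{L_\lambda}$ with $\lambda$ uniform, they are all random bi-dictatorships if and only if $m\ge4$ or $n\le3$.
\item[(iii)] On the CEUC domain, they are all random dictatorships.
\end{enumerate}
\end{corollary}

\begin{proof}
If $(p,1-p)$ is feasible with $0<p<1$, then $\lambda(a)/(\lambda(a)+\lambda(b))=p$ for all ordered pairs $a\ne b$. So $p=1/2$ and $\lambda$ is uniform. A vector with three or more positive entries can be merged to $(p,1-p)$ with $0<p\le1/3$, so it is never feasible. Hence $\kappa=1$ in (i). In (ii), $\kappa=2$, the feasible lists are $(1)$ and $(1/2,1/2)$, and there is no staircase. Theorem \ref{t:main} gives the positive claims. For $m=3$ and $n\ge4$, the rule of Theorem \ref{t:quota} with $k=2$ and four agents takes values in $L_\lambda$, so DEP fails.

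For (iii), fix a non-uniform $\lambda$. By (i), the rule agrees with a random dictatorship on $\D_{L_\lambda}^n$. We extend the agreement by induction on the number of agents whose preferences lie outside $\D_{L_\lambda}$. Let such an agent have top $a$, and let $\rho$ be the lottery of the random dictatorship. By induction, she obtains $\rho$ from every report in $\D_{L_\lambda}$ with top $a$. So her true report gives $\{a\}$ probability at least $\rho(\{a\})$. For $b\ne a$, strategy-proofness at a preference in $\D_{L_\lambda}$ with $a$ first and $b$ last shows that the same report gives $\{b\}$ probability at least $\rho(\{b\})$. These bounds sum to one, so the lottery is $\rho$.
\end{proof}

\subsection{Extreme points of the coalition-weighted rules}

Let $m=3$ and $n\ge4$, and let $\lambda$ be uniform. By Theorem 4 of \citet{kks}, the unanimous and strategy-proof rules correspond affinely and bijectively to the \emph{coalition weight functions}. These are the monotone supermodular functions $v$ on $2^N$ with $v(\emptyset)=0$, $v(N)=1$ and
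\begin{equation}\label{e:bal}
v(S\cup T)+v(S\cup U)+v(T\cup U)=1+v(S)+v(T)+v(U)
\end{equation}
for every partition $(S,T,U)$ of $N$. Here $v(S)$ is the probability of $\{a\}$ when exactly $S$ supports $a$.

Let $K_n$ be the cone of submodular functions $c$ on $2^N$ with $c(\emptyset)=0$ and $c(S)=c(N\setminus S)$. Such functions are called connectivity functions; see \citet{jmw}. They satisfy $0\le c(S)\le\sum_{i\in S}c(\{i\})$.

\begin{proposition}\label{p:ext}
The extreme coalition weight functions are those of the $n$ dictatorships, together with
\[
v(S)=\frac{\sum_{i\in S}c(\{i\})-c(S)}{\sum_{i\in N}c(\{i\})},
\]
one for each extreme ray $\R_+c$ of $K_n$. Moreover, $K_n$ has a face that is linearly isomorphic to the cone of all submodular functions on $n-2$ elements, taken modulo modular functions.
\end{proposition}

\begin{proof}
Given $v$, put $c(S)=1-v(S)-v(N\setminus S)$ and $w=v+c/2$. Then $c\in K_n$ and $w(S)+w(N\setminus S)=1$. Condition \eqref{e:bal} says that $w(S)+w(T)+w(U)=1$, so $w$ is additive. With $d_i=v(\{i\})\ge0$, we obtain
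\begin{equation}\label{e:dc}
v(S)=\sum_{i\in S}\Big(d_i+\tfrac12c(\{i\})\Big)-\tfrac12c(S),\qquad\sum_{i\in N}\Big(d_i+\tfrac12c(\{i\})\Big)=1.
\end{equation}
Conversely, let $(d,c)\in\R^n_+\times K_n$ satisfy the second equation, and define $v$ by the first. Then $v$ is normalized and supermodular, and it satisfies \eqref{e:bal}. It is monotone because it is supermodular with $v(\emptyset)=0$ and $v(\{i\})=d_i\ge0$. The two constructions are inverse to each other.

So the coalition weight functions form a bounded cross-section of the cone $\R^n_+\times K_n$. Their extreme points correspond to the extreme rays of this cone, which are those of its two factors. The face is constructed in Appendix \ref{a:face}.
\end{proof}

The bi-dictatorships with two distinct agents correspond to the cut functions of single edges, and there are $\binom n2$ of them. In contrast, the submodular cone has doubly exponentially many extreme rays \citep{lpp}, so the same is true of the number of extreme rules. Any explicit list of the extreme rules would contain a list of those rays, a problem that goes back to \citet{edmonds}.

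Our classification concerns finite menus on which all utility functions are allowed. It does not characterize DEP on arbitrary preference domains, and we do not know whether that property is decidable in general.

\appendix

\section{Proof of the only-if part of Theorem \ref{t:char}}\label{a:char}

Let $\varphi$ be unanimous and strategy-proof. Write $\bar p\in\Delta(A)$ for the expected outcome of a lottery $p$. The hyperplanes $(x-y)^\perp$, for distinct $x,y\in L$, divide $\R^A$ into open chambers. These correspond to the strict preferences in $\D_L$. Two chambers are \emph{adjacent} if they share a facet. Any two chambers that lie in a common open convex set can be joined by a sequence of adjacent chambers meeting that set, by following a generic segment.

\medskip\noindent\textbf{Step 1: adjacent chambers.}
Let $C$ and $C'$ be adjacent across $d^\perp$, where $d$ is a difference of two outcomes and $u\cdot d>0$ on $C'$. Take a point $u^0$ of their common facet that lies on no other hyperplane. The indifference classes of $u^0$ are the non-empty intersections of $L$ with lines parallel to $d$. Both chambers rank these classes as $u^0$ does, and they rank the points within each class in opposite ways.

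Let an agent switch from $C$ to $C'$. The upper contour sets of $u^0$ are upper contour sets of both chambers. So strategy-proofness in both directions shows that each line keeps its probability. The remaining upper contour sets of $C'$ show that the distribution on each line moves stochastically in the direction $d$. Thus the expected outcome changes by $Jd$ with $J\ge0$, and $J=0$ only if the lottery is unchanged.

\medskip\noindent\textbf{Step 2: strict preferences.}
Suppose that $C$ and $C'$ have the same top. Regard $J$ as a function of the other agents' chambers. Let one of these agents cross a facet in a hyperplane $(d')^\perp\ne d^\perp$. By Step 1, the mixed second difference of the expected outcome, taken over the two switches, is a multiple of both $d$ and $d'$. So it is zero, and $J$ does not change.

Each of the other agents can be moved to $C$ or to $C'$ without crossing $d^\perp$. At the resulting profile all tops agree, so unanimity gives $J=0$. Hence the switch from $C$ to $C'$ never changes the lottery. The set
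\[
O_a=\{u\in\R^A:u_a>u_b\text{ for all }b\ne a\}
\]
is open, convex and bounded by hyperplanes of the arrangement. So any two chambers with top $a$ are joined by such switches. It follows that $\varphi$ agrees with a tops-only rule $\psi$ on profiles of strict preferences.

\medskip\noindent\textbf{Step 3: ties.}
We show that $\varphi=\psi$ everywhere, by induction on the number of agents whose preferences have ties. Let $i$ be such an agent at the profile $u$, and let $a$ be her top. Put $p=\varphi(u)$ and $q=\psi(\tau(u_1),\dots,\tau(u_n))$.

By induction, agent $i$ obtains $q$ from every report $v\in O_a$ that lies in a chamber. Strategy-proofness at $v$ shows that $q$ stochastically dominates $p$ according to $v$, and so $v\cdot(\bar q-\bar p)\ge0$. By continuity, this inequality holds on all of $O_a$. Strategy-proofness at $u_i$ gives $u_i\cdot(\bar q-\bar p)\le0$. A linear function that is non-negative on an open set and vanishes at one of its points is zero. So $\bar p=\bar q$. Stochastic dominance under a strict preference, together with equal expected utility, gives $p=q$.

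\medskip\noindent\textbf{Step 4: changes of the top.}
Choose a generic point of the set where $u_a=u_b>u_c$ for all $c\ne a,b$. The two chambers that meet there have tops $a$ and $b$. Step 1 with $d=e_b-e_a$ gives \eqref{e:move}. \hfill$\square$

\section{Construction of the face in Proposition \ref{p:ext}}\label{a:face}

Write $N=M\cup\{\alpha,\beta\}$ with $|M|=n-2$. After adding a unique modular function (constants included), a submodular function $h$ on $2^M$ satisfies $h(\emptyset)=0$ and
\[
h(\{i\})=h(M\setminus\{i\})-h(M)=:\gamma_i\qquad(i\in M).
\]
By submodularity, every marginal value of $i$ then lies in $[-\gamma_i,\gamma_i]$. Put $\gamma(S)=\sum_{i\in S}\gamma_i$ and $\eta=(\gamma(M)-h(M))/2$. For $S\subseteq M$, define
\[
c(S)=\gamma(S),\qquad c(S\cup\{\alpha\})=h(S)+\eta,
\]
and extend $c$ by $c(T)=c(N\setminus T)$.

We check the inequalities $c(T\cup\{i\})+c(T\cup\{j\})\ge c(T)+c(T\cup\{i,j\})$. For $i,j\in M$, they follow from the modularity of $\gamma$ and the submodularity of $h$. For $i\in M$ and $j\in\{\alpha,\beta\}$, they are the bounds on the marginal values of $h$. For $\{i,j\}=\{\alpha,\beta\}$, they read $h(S)+h(M\setminus S)\ge h(M)$, which holds by submodularity. So $c\in K_n$.

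Moreover, $c$ satisfies
\[
c(M)=\sum_{i\in M}c(\{i\}),\qquad c(\{i,j\})=c(\{i\})+c(\{j\})\quad(j\in\{\alpha,\beta\},\ i\ne j).
\]
Each of these equations is the equality case of an inequality that is valid on $K_n$, so together they define a face. On this face, subadditivity forces $c$ to be additive on subsets of $M$. The equations also show that $h(S)=c(S\cup\{\alpha\})-c(\{\alpha\})$ is normalized as above, with $\gamma_i=c(\{i\})$ and $\eta=c(\{\alpha\})$. Hence the linear map $h\mapsto c$ is a bijection onto the face. \hfill$\square$

\end{document}
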